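\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}

\def\ms{\medskip}
\def\no{\noindent}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\BB{{\mathcal B}}
\def\EE{{\mathcal E}}
\def\GG{{\mathcal G}}
\def\KK{{\mathcal K}}
\def\UU{{\mathcal U}}
\def\PW{\text{\rm PW}}
\def\BMO{\text{\rm BMO}}
\def\dist{\text{\rm dist}}
\def\supp{\text{\rm supp}\,}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\L{\Lambda}
\def\l{\lambda}
\def\G{\Gamma}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\title{Strong M-bases of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu.~Belov asked whether every incomplete system of exponentials with infinite defect in $L^2(-\pi,\pi)$ can be complemented to a strong M-basis. We show that the answer is negative and find the amount of defect that makes it positive. A complement exists whenever the system stays incomplete after adding a set of frequencies $T$ with $\sum_T 1/(1+|t|)=\infty$, and no smaller growth of the counting function of $T$ suffices. In the opposite direction, we prove that every Fourier frame contains a strong M-basis.
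\end{abstract}

\maketitle

\tableofcontents

\ms\section{Introduction}

\ms\no A complete system of vectors $\{x_n\}$ in a Hilbert space, with a biorthogonal system $\{x_n'\}$, is called a strong M-basis if every vector $x$ satisfies
$$x\in\overline{\rm span}\,\{(x,x_n')x_n\}.$$
Such systems are also called hereditarily complete. This is a minimal requirement for a vector to be recoverable from the terms of its Fourier series. For eigenvectors of a compact operator with trivial kernel it amounts to spectral synthesis \cite{Markus}.

\ms\no This note deals with systems of exponentials
$$\EE(\L)=\{e^{i\l t}\}_{\l\in\L},\qquad \L\subset\C,$$
in $L^2(-\pi,\pi)$. R.~Young \cite{Young} proved that if $\EE(\L)$ is complete and minimal then its biorthogonal system is complete. A.~Baranov, Yu.~Belov and A.~Borichev \cite{BBB} discovered that $\EE(\L)$ may nevertheless fail to be a strong M-basis, although only by one dimension. Sufficient conditions for hereditary completeness and further counterexamples were obtained in \cite{BL, BBK}.

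\ms\no Most exponential systems have too few or too many elements, and one would like to repair them by adding or deleting frequencies. K.~Seip \cite{Seip} showed that one cannot expect to obtain a Riesz basis in this way. There are Riesz sequences that cannot be extended to a Riesz basis by real frequencies, and there are frames that contain no Riesz basis. Answering a question of A.~Nakamura \cite{Nak}, Belov \cite{Belov} proved that every incomplete system $\EE(\L)$ can be extended to a complete and minimal one. His argument gives no control over the resulting Fourier series, and in \cite[Section 4]{Belov} he posed the following problem: can every incomplete system with infinite defect (the codimension of its span) be complemented to a strong M-basis?

\ms\no The goal of this note is to solve this problem. It turns out that what matters is how many frequencies can be added without reaching completeness. If there is room for a set $T$ with
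$$\sum_{t\in T}\frac1{1+|t|}=\infty,$$
then the system can be complemented to a strong M-basis by real frequencies (Theorem \ref{t1}). This covers every system that is incomplete on a shorter interval. On the other hand, for any rate of growth compatible with the convergence of this series, there is a system that has room for a set of that size and lies in no strong M-basis of exponentials (Theorem \ref{t2}). In particular, the answer to Belov's question is negative.

\ms\no We then turn to deletion of frequencies and show that every Fourier frame contains a strong M-basis (Theorem \ref{t3}). Even the existence of a complete and minimal subsystem appears to be new for the frames of critical density described by J.~Ortega-Cerd\`a and Seip \cite{OS}.

\ms\no Both positive results rest on the observation that a bounded generating function which is not too small produces a strong M-basis (Section \ref{secB}). To complement a system we obtain such a function from an extremal problem of Chebyshev type. To thin out a frame we obtain it from the Baire category theorem.

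\section{Preliminaries}

\subsection{Paley--Wiener and Bernstein spaces}\label{secPW}

We denote by $\BB$ the space of entire functions of exponential type at most $\pi$ that are bounded on $\R$, and by $\PW$ the space of those that belong to $L^2(\R)$. For $A\subset\C$ we put
$$\PW(A)=\{F\in\PW:\ F=0\text{ on }A\}.$$
As usual $F^*(z)=\overline{F(\bar z)}$, and $F$ is called real if $F=F^*$. We write $Z(F)$ for the zero set of $F$, and $z=x+iy$.

\ms\no The following facts can be found in \cite{Levin}. If $F\in\BB$ and $|F|\le1$ on $\R$, then $|F(z)|\le e^{\pi|y|}$ and $|F'|\le\pi$ on $\R$. If also $F\ne0$, then $\log|F|$ is Poisson-summable and the zeros of $F$ satisfy the Blaschke condition in each half-plane $\C_\pm$. An entire function $F$ belongs to $\PW$ iff $e^{\pm i\pi z}F\in H^2(\C_\pm)$. In that case $F\in\BB$, $F$ tends to zero along $\R$, $F(iy)=o(e^{\pi|y|})$ and $\|F\|_2\le e^\pi\|F(\cdot+i)\|_2$. Moreover, $\sum_S|F(s)|^2\le C_S\|F\|_2^2$ for every separated set $S\subset\R$. Both spaces are preserved when finitely many zeros of a function are moved or divided out.

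\ms\no An important role will be played by functions $G\in\BB$ with
\begin{equation}\label{div}
\int_\R\frac{|G(x)|}{1+|x|}\,dx=\infty .
\end{equation}
This condition does not change if $G(x)$ is replaced by $G(x+i)$. Indeed, each of $|G(x)|$, $|G(x+i)|$ is at most $e^\pi$ times the convolution of the other with the Poisson kernel, and the convolution of that kernel with $(1+|x|)^{-1}$ is $O((1+|x|)^{-1})$.

\ms\no For a discrete set $S\subset \C$, possibly with multiplicities, put
$$N_S(r)=\int_1^r\#\{s\in S:|s|\le t\}\,\frac{dt}t,$$
and write $N_F$ for $N_{Z(F)}$. The series $\sum_S(1+|s|)^{-1}$ converges iff $\int_1^\infty N_S(r)r^{-2}dr$ does, and $S$ is finite iff $N_S(r)=O(\log r)$. Suppose that $U,V\ne0$ are entire and
\begin{equation}\label{quot}
|U(z)/V(z)|\le C(1+|z|)^a|y|^{-b},\qquad y\ne0 ,
\end{equation}
for some $a,b\ge0$. Then the mean of $\log^+|U/V|$ over the circle $|z|=r$ is $O(\log r)$. By Jensen's formula $N_U(r)\le N_V(r)+O(\log r)$. If $U/V$ is entire, it is a polynomial.

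\subsection{Exponential systems}\label{secE}

Frequencies are always assumed to be distinct. The Fourier transform shows that $\EE(\L)$ is complete iff $\PW(\L)=\{0\}$. A complete system is minimal iff for each $\l\in\L$ there is $g_\l\in\PW(\L\setminus\{\l\})$ with $g_\l(\l)\ne0$. Up to constant factors, the functions $g_\l$ correspond to the biorthogonal system.

\ms\no A complete and minimal system is a strong M-basis iff the mixed system $\{x_n\}_{n\in A}\cup\{x_n'\}_{n\in B}$ is complete for every partition of the index set, see \cite{Markus, BBB}. For exponentials this means that
\begin{equation}\label{mixed}
\PW(A)=\overline{\rm span}\,\{g_\l:\ \l\in\L\setminus A\}\qquad\text{for every }A\subset\L .
\end{equation}

\subsection{Fourier frames}\label{secF}

A system $\EE(\L)$, $\L\subset\R$, is a Fourier frame if $\sum_\L|F(\l)|^2\asymp\|F\|_2^2$ for $F\in\PW$. For a discrete set $\G\subset\R$ we denote by $n_\G$ its counting function, defined by $n_\G(0)=0$ and $n_\G(b)-n_\G(a)=\#(\G\cap(a,b])$. We will use the following known results.

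\begin{itemize}
\item[(F1)] Deleting one vector from a frame leaves either a frame or an incomplete system. A frame from which no vector can be deleted is a Riesz basis \cite{DS, YoungBook}.
\item[(F2)] Every Fourier frame contains a Fourier frame with a separated set of frequencies \cite[Lemma 3.11]{Seip}.
\item[(F3)] If $\L$ is separated and $\EE(\L)$ is a frame, then there is a Riesz basis $\EE(\{\gamma_k\}_{k\in\Z})$, with $\gamma_k$ real and increasing, such that every interval $[\gamma_k,\gamma_{k+1})$ meets $\L$ \cite[Corollary 1]{OS}.
\item[(F4)] If $\G\subset\R$ and $\EE(\G)$ is a Riesz basis, then $n_\G(t)-t\in\BMO$. This is a part of Pavlov's theorem, see \cite{HNP} or \cite[Theorem A]{OS}.
\end{itemize}

\section{Bounded generating functions}\label{secB}

\ms\no In this section we give the sufficient condition on which our constructions are based. Identity \eqref{id} below is a continuous version of the identities used in \cite{BBB} and \cite[Section 4]{BBK}. Exceptional sets of finite logarithmic length appear in those papers as well.

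\begin{proposition}\label{p1}
Let $G\in\BB$ have only simple zeros and satisfy \eqref{div}. Put $\L=Z(G)$ and suppose that $F/G$ has finitely many zeros for every non-zero $F\in\PW(\L)$. Then $\EE(\L)$ is a strong M-basis.
\end{proposition}

\begin{proof}
Suppose that $0\ne F\in\PW(\L)$. The quotient $F/G$ is entire, of exponential type and has finitely many zeros, so it equals $p(z)e^{az}$ for a polynomial $p$. Since $\log|F/G|$ is Poisson-summable, $\Re a=0$. Hence $|G|\le C|F|$ far out on $\R$ and $G\in L^2(\R)$, which contradicts \eqref{div}. Thus $\EE(\L)$ is complete. It is minimal because $g_\l=G/(z-\l)\in\PW$.

\ms\no Assume that \eqref{mixed} fails. Then there is $h\in\PW$ with $\|h\|_2=1$ and $h(\l)(g_\l,h)=0$ for all $\l\in\L$. Write $Kf(z)=\int f(t)(t-z)^{-1}dt$ and consider the entire function
$$\Delta(z)=\int_\R\frac{G(t)h(z)-G(z)h(t)}{t-z}\,\overline{h(t)}\,dt .$$
It vanishes on $\L$, since $\Delta(\l)=h(\l)(g_\l,h)$. Off the real line,
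$$\Delta=h\,K(G\bar h)-G\,K(|h|^2).$$
The functions $G\bar h$ and $|h|^2$ are in $L^2(\R)$, so their Cauchy integrals are in $H^2(\C_\pm)$. Since $G,h\in\BB$, we get $e^{\pm i\pi z}\Delta\in H^2(\C_\pm)$. Thus $\Delta\in\PW(\L)$ and $\Delta=0$. Taking boundary values from above, we obtain
\begin{equation}\label{id}
G\,K(|h|^2)=h\,K(G\bar h)\in L^1(\R).
\end{equation}

\ms\no Let $J_k=\{2^k\le|x|<2^{k+1}\}$ and $J_k^*=J_{k-1}\cup J_k\cup J_{k+1}$. If $x\in J_k$ and $t\notin J_k^*$, then $|x/(t-x)|\le2$. By dominated convergence,
$$x\int_{\R\setminus J_k^*}\frac{|h(t)|^2}{t-x}\,dt\to-1,\qquad x\in J_k,\ k\to\infty .$$
By the weak type inequality for the Hilbert transform, the set
$$E_k=\Big\{x\in J_k:\ \Big|\,{\rm p.v.}\int_{J_k^*}\frac{|h(t)|^2}{t-x}\,dt\Big|>2^{-k-3}\Big\}$$
has measure at most $C2^k\int_{J_k^*}|h|^2$. Hence $E=\bigcup_{k\ge0}E_k$ satisfies $\int_Edx/|x|<\infty$, and $|K(|h|^2)(x)|\ge1/(2|x|)$ for almost all large $|x|$ outside $E$.

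\ms\no Now $|G(x)|/(1+|x|)$ is summable outside $E$ by \eqref{id}, and it is summable on $E$ because $G$ is bounded. This contradicts \eqref{div}.
\end{proof}

\section{Complementation of incomplete systems}

\subsection{The divergence condition}

Our first result is the positive part of the answer to Belov's question.

\begin{theorem}\label{t1}
Let $\L,T\subset\C$ be disjoint sets such that $\EE(\L\cup T)$ is incomplete in $L^2(-\pi,\pi)$ and
$$\sum_{t\in T}\frac1{1+|t|}=\infty .$$
Then there exists $S\subset\R\setminus\L$ such that $\EE(\L\cup S)$ is a strong M-basis in $L^2(-\pi,\pi)$.
\end{theorem}

\ms\no No separation or regularity of $\L$ or $T$ is assumed. If $0\ne F\in\PW(\L)$ has type $a<\pi$, we can multiply it by $\sin((\pi-a)(z-\alpha))$ with a suitable real $\alpha$ and take the zeros of the sine for $T$. This gives

\begin{corollary}\label{c1}
If $\EE(\L)$ is incomplete in $L^2(-a,a)$ for some $a<\pi$, then it can be complemented by real frequencies to a strong M-basis in $L^2(-\pi,\pi)$.
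\end{corollary}

\ms\no By the Beurling--Malliavin theorem \cite{BM}, the corollary applies to every real $\L$ whose exterior Beurling--Malliavin density is less than $1$.

\subsection{An extremal problem}

Fix $\L$ and $T$ as in Theorem \ref{t1}, and a non-zero function $F_0\in\PW(\L\cup T)$.

\ms\no As in \cite{Belov}, we begin by dividing out $\L$. Let $B_1$ and $B_2$ be the Blaschke products in $\C_+$ with zeros at $\L\cap\C_+$ and at the conjugates of the points of $\L\cap\C_-$. Put $\Theta=B_1/B_2$. There is an entire function $D$, with simple zeros at $\L$ and no others, such that $D=\Theta D^*$. Indeed, if $D_0$ has these zeros, then $\Theta D_0^*/D_0$ is entire, zero-free and unimodular on $\R$. It therefore equals $e^{2iw}$ for a real entire $w$, and we take $D=D_0e^{iw}$.

\ms\no Let $\UU$ be the space of entire functions $U$ such that $DU\in\BB$ and $DU$ tends to zero along $\R$, with the norm $\|U\|=\sup_\R|DU|$. Its unit ball is a normal family, and $F/D\in\UU$ for every $F\in\PW(\L)$.

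\ms\no If $U\in\UU$ then $U^*\in\UU$. To see this, note that $DU^*=\Theta(DU)^*$. The function $e^{i\pi z}(DU)^*$ is bounded in $\C_+$ and is divisible there by $B_2$. The same argument applies in $\C_-$, where $\Theta=B_2^*/B_1^*$.

\ms\no Consider the functionals
$$\ell(U)=\frac{U(i)-U(-i)}{2i},\qquad a(U)=\frac{U(i)+U(-i)}2 .$$
The function $F_0/D$ has infinitely many zeros. Moving and dividing out finitely many of them, we find $U\in\UU$ with $U(-i)=0\ne U(i)$. Hence
$$\kappa=\sup\{\ell(U):\ U\in\UU\text{ is real},\ \|U\|\le1\}$$
is positive and finite. Let $V$ be a locally uniform limit of a maximizing sequence, and put $G=DV$. Then $V$ is real, $\ell(V)=\kappa$, $G\in\BB$ and $|G|\le1$ on $\R$. Note that $V$ need not belong to $\UU$.

\ms\no The next lemma is an alternation theorem for this problem. The duality argument goes back to de Branges' work on weighted approximation \cite{dB}; for its connection with Chebyshev alternation see \cite{SY}.

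\begin{lemma}\label{l1}
1) The zeros of $V$ are real and simple. Between any two of them there is a point where $|G|=1$.

\ms\no 2) Every non-zero $U\in\UU$ satisfies $N_U(r)\le N_V(r)+O(\log r)$.
\end{lemma}

\begin{proof}
The map $U\mapsto|D|U$ embeds the real elements of $\UU$ isometrically into $C_0(\R)$. By the Hahn--Banach theorem there is a real measure $\sigma$ of total variation $\kappa$ such that $\ell(U)=\int U|D|\,d\sigma$ for all real $U\in\UU$, and hence for all $U\in\UU$. Dominated convergence along the maximizing sequence gives $\int V|D|\,d\sigma=\kappa$. Therefore $|G|=1$ on $Y=\supp\sigma$, and $\nu=V|D|\sigma$ is a positive measure of mass $\kappa$. Thus
\begin{equation}\label{rep}
\ell(U)=\int\frac UV\,d\nu ,
\end{equation}
both for $U\in\UU$ and for $U=V$. The quotient $U/V$ is bounded on $Y$. For the same functions $U$ define
$$Q_U(z)=a(U)+\int\frac{1+tz}{t-z}\,\frac{U(t)}{V(t)}\,d\nu(t),\qquad z\notin Y .$$
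We claim that
\begin{equation}\label{main}
U\,Q_V=V\,Q_U,\qquad U\in\UU .
\end{equation}

\ms\no Fix $z\notin Y\cup\{\pm i\}$. The function
$$W(t)=\frac{U(t)V(z)-V(t)U(z)}{t-z}$$
belongs to $\UU$. A direct computation shows that
$$(1+z^2)\,\ell(W)=-V(z)\big(z\ell(U)+a(U)\big)+U(z)\big(z\ell(V)+a(V)\big).$$
On the other hand, \eqref{rep} and the identity $\frac{1+z^2}{t-z}=\frac{1+tz}{t-z}-z$ give
\begin{multline*}
(1+z^2)\int\frac WV\,d\nu=V(z)\big(Q_U(z)-a(U)-z\ell(U)\big)\\
-U(z)\big(Q_V(z)-a(V)-z\ell(V)\big).
\end{multline*}
The two left-hand sides are equal by \eqref{rep}, and \eqref{main} follows.

\ms\no Since $a(V)$ is real and $|t-z|^2\le(1+t^2)(1+|z|^2)$, we have
\begin{equation}\label{low}
|\Im Q_V(z)|=|y|\int\frac{1+t^2}{|t-z|^2}\,d\nu(t)\ge\frac{\kappa|y|}{1+|z|^2}.
\end{equation}
Also $|Q_U(z)|\le C_U(1+|z|^2)/|y|$. By \eqref{main}, the quotient $U/V$ satisfies \eqref{quot}. This proves 2).

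\ms\no Suppose that $V$ has a zero of order $j$ at $w$. Then $w\notin Y$ and $U=V/(z-w)^j\in\UU$, so that $Q_V=(z-w)^jQ_U$ by \eqref{main}. In particular $Q_V(w)=0$, and $w$ is real by \eqref{low}. On $\R\setminus Y$ we have
$$Q_V'(x)=\int\frac{1+t^2}{(t-x)^2}\,d\nu(t)>0.$$
Hence $j=1$, and each component of $\R\setminus Y$ contains at most one zero of $V$. This proves 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $S_0=Z(V)$. The function $F_0/D\in\UU$ vanishes on $T$, so part 2) of Lemma \ref{l1} implies that $\sum_{S_0}(1+|s|)^{-1}=\infty$.

\ms\no Between each pair of consecutive points of $S_0$ choose a point $\xi$ with $|G(\xi)|=1$. The series $\sum(1+|\xi|)^{-1}$ diverges as well. By Bernstein's inequality, $|G|\ge1/2$ on each of the intervals $|x-\xi|\le1/(2\pi)$. These intervals are disjoint, because their centers are separated by zeros of $G$. Hence $G$ satisfies \eqref{div}.

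\ms\no It remains to deal with the possibility that $S_0$ meets $\L$. For $s\in S_0$ choose distinct points $s'\in\R\setminus\L$ with $\sum|s'-s|\le1/2$. Let $S$ be the set of these points and put
$$\tilde G(z)=G(z)\prod_{s\in S_0}\frac{z-s'}{z-s}.$$
For $|y|\ge1$ all partial products have modulus between $1/2$ and $2$. Multiplied by $G$, they are elements of $\BB$, uniformly bounded on $\R$ by the Phragm\'en--Lindel\"of principle. Therefore $\tilde G\in\BB$. Since $|\tilde G(x+i)|\asymp|G(x+i)|$, the function $\tilde G$ satisfies \eqref{div}. Its zeros are simple and $Z(\tilde G)=\L\cup S$.

\ms\no Finally, let $0\ne F\in\PW(\L\cup S)$. Applying Lemma \ref{l1} to $F/D$ we get
$$N_S(r)+N_{F/\tilde G}(r)=N_{F/D}(r)\le N_{S_0}(r)+O(\log r).$$
Since $|N_S-N_{S_0}|\le1/2$, the function $F/\tilde G$ has finitely many zeros. The theorem now follows from Proposition \ref{p1}.
\end{proof}

\subsection{Systems that cannot be complemented}

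The divergence condition in Theorem \ref{t1} cannot be replaced by any weaker lower bound on the counting function of $T$.

\begin{theorem}\label{t2}
Let $\omega\ge0$ be a non-decreasing function on $[1,\infty)$ with
$$\int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty.$$
There exist disjoint sets $\L,T\subset\R$ with the following properties:

\ms\no 1) $T$ is infinite and $\#(T\cap[0,r])\ge\omega(r)$ for all large $r$;

\ms\no 2) $\EE(\L\cup T)$ is incomplete in $L^2(-\pi,\pi)$;

\ms\no 3) $\EE(\L')$ is not a strong M-basis for any $\L'\subset\C$ containing $\L$.
\end{theorem}

\ms\no If $0\ne F\in\PW(\L\cup T)$, then the functions $F/(z-t)$, $t\in T$, span an infinite-dimensional subspace of $\PW(\L)$. So we obtain

\begin{corollary}
There is a system of exponentials with real frequencies and infinite defect that cannot be complemented to a strong M-basis of exponentials.
\end{corollary}

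\ms\no The obstruction will be a bounded functional of `evaluation at infinity'. Functionals of this kind are responsible for the incomplete biorthogonal systems in de Branges spaces found in \cite{BB}. The counterexamples of \cite{BBB, BBK} rely on fixed point arguments, which are not needed here.

\begin{proof}[Proof of Theorem \ref{t2}]
Note that $\omega(r)=o(r)$. For every large $j$ choose $\lceil\omega(2^{j+2})\rceil+2$ even integers in $(2^{j-1},2^j]$. Let $P$ be the set of all chosen integers; then $\sum_P1/p<\infty$. Put
$$M(z)=-\frac\tau z+\sum_{k\in P\cup(P+1)}\frac{k^{-1/2}}{k-z},\qquad f(z)=M(z)\sin\pi z ,$$
where $\tau>0$ is such that $M$ has no integer zeros. This excludes only countably many values of $\tau$.

\ms\no The residues of $M$ are square summable, so $f\in\PW$. Since $\Im M>0$ in $\C_+$, the zeros of $f$ are real and simple. The function $M$ is positive on the negative half-line and has exactly one zero $s_p$ in $(p,p+1)$ for each $p\in P$. Put
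$$S=\{s_p:p\in P\},\qquad A=Z(f)\setminus S .$$
The set $S$ is separated. If $\delta=\dist(s_p,\Z)$, then
$$|f'(s_p)|=|\sin\pi s_p|\,M'(s_p)\ge2\delta\cdot\frac{(p+1)^{-1/2}}{\delta^2}\ge\frac4{\sqrt{p+1}} .$$
Hence $\sum_S|sf'(s)|^{-2}<\infty$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{sum}
\sum_{s\in S}\Big|\frac{F(s)}{sf'(s)}\Big|\le C\|F\|_2,\qquad F\in\PW .
\end{equation}

\ms\no For $F\in\PW(A)$ consider the entire function
\begin{equation}\label{lag}
L_F(z)=\frac{F(z)}{f(z)}-\sum_{s\in S}\frac{F(s)}{f'(s)(z-s)} .
\end{equation}
We have $|f(z)|\ge\tau|y||z|^{-2}\sinh\pi|y|$ and $|s/(z-s)|\le1+|z/y|$. Thus $L_F$ satisfies an estimate of the form \eqref{quot} and is a polynomial. On the imaginary axis the first term in \eqref{lag} is $o(|y|)$ and the second tends to zero. So $L_F$ is a constant, which we denote by $L(F)$.

\ms\no Setting $z=i$ in \eqref{lag} and using \eqref{sum}, we see that $L$ is a bounded linear functional on $\PW(A)$. Clearly $L(f)=1$. Since $S\subset(0,\infty)$, dominated convergence gives
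\begin{equation}\label{lim}
L(F)=\lim_{x\to-\infty,\ x\notin\Z}\frac{F(x)}{f(x)} .
\end{equation}

\ms\no Let $b_k\to-\infty$ be any sequence of distinct negative non-integers and put $\L=A\cup\{b_k\}$. Suppose that $\L'\supset\L$ and that $\EE(\L')$ is complete and minimal. If $\l\in\L'\setminus A$, then $g_\l$ belongs to $\PW(A)$ and vanishes at all but at most one of the points $b_k$. By \eqref{lim}, $L(g_\l)=0$. Since $L(f)=1$, condition \eqref{mixed} fails. This proves 3).

\ms\no It remains to choose $b_k$ so that 1) and 2) hold. We pick points $t_0<t_1<\dots$ of $S$, at most one from each dyadic block, put $b_k=-\lceil t_k\rceil-1/2$ for $k\ge1$, and define
$$F_0=\frac f{z-t_0},\qquad F_k=F_{k-1}\,\frac{1-z/b_k}{1-z/t_k} .$$
The function $H=zF_{k-1}$ belongs to $\PW$ and vanishes at all points of $S$ beyond $t_{k-1}$. We have
$$F_k-F_{k-1}=\Big(1-\frac{t_k}{b_k}\Big)\frac H{t_k-z},\qquad\Big|1-\frac{t_k}{b_k}\Big|\le2 .$$
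As $t\to\infty$ along $S$,
$$\Big\|\frac H{z-t}\Big\|_2^2\le e^{2\pi}\int\frac{|H(x+i)|^2}{1+(x-t)^2}\,dx\to0.$$
So we can choose $t_k$ successively in such a way that $\|F_k-F_{k-1}\|_2\le2^{-k-1}\|F_0\|_2$. Then $F_k$ converges to a non-zero function in $\PW$ that vanishes on $\L$ and on $T=S\setminus\{t_k\}$. This gives 2).

\ms\no If $2^{j+1}\le r\le2^{j+2}$ and $j$ is large, the $j$-th block alone contributes more than $\omega(2^{j+2})\ge\omega(r)$ points to $T\cap[0,r]$. This gives 1).
\end{proof}

\section{Strong M-bases in Fourier frames}

\subsection{Deleting frequencies}

A complete system of exponentials need not contain a complete and minimal one, see \cite[Section 4]{Belov}. A frame $\EE(\L)$ contains a Riesz basis if the lower uniform density of $\L$ is greater than $1$, but at the critical density this may fail \cite{Seip}. For strong M-bases there is no such exception.

\begin{theorem}\label{t3}
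Every Fourier frame in $L^2(-\pi,\pi)$ contains a strong M-basis.
\end{theorem}

\ms\no We will deduce this from a statement in which frames do not appear. Call a separated set $\G\subset\R$ {\it regular of density} $d$ if
$$k_\G(t)=n_\G(t)-dt\in\BMO .$$
This property is not affected by finite changes or translations of $\G$.

\begin{theorem}\label{t4}
Let $\L\subset\R$ be separated. Suppose that $\L$ contains a regular set $\L_0$ of density $1$ such that $\L\setminus\L_0$ is infinite. Then $\EE(\L)$ contains a strong M-basis.
\end{theorem}

\ms\no The generating function that we construct will alternate between two kinds of behavior. On some long ranges it is comparable to a sine-type function of type slightly less than $\pi$, which yields \eqref{div}. On other ranges it has essentially the zeros $\L_0$, which yields completeness. Translating $\L$, we assume from now on that $0\notin\L$.

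\subsection{Regular sets}

Let $\G\subset\L$ be regular of density $d$. The function $k_\G$ has bounded oscillation on unit intervals, and therefore
\begin{equation}\label{log}
|k_\G(b)-k_\G(a)|\le C\log(2+|b-a|).
\end{equation}
In particular, the product
$$P_\G(z)=\lim_{R\to\infty}\prod_{t\in\G,\ |t|\le R}\Big(1-\frac zt\Big)$$
converges. Integration by parts gives, for $y\ge1$,
\begin{equation}\label{pot}
\log\Big|\frac{P_\G(z)}{P_\G(i)}\Big|=\pi d(y-1)-\Re\int k_\G(t)\Big(\frac1{t-z}-\frac1{t-i}\Big)dt .
\end{equation}
Up to a constant factor, the last term equals $u(z)-u(i)$, where $u$ is the Poisson extension of the conjugate function of $k_\G$. Since conjugation is bounded on $\BMO$, we have $y|\nabla u|\le C\|k_\G\|_{\BMO}$, see \cite[Chapter VI]{Garnett}. It follows that
\begin{equation}\label{poly}
(2+|z|)^{-C}\le\Big|\frac{P_\G(z)}{P_\G(i)}\Big|\,e^{-\pi d(|y|-1)}\le(2+|z|)^{C},\qquad|y|\ge1,
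\end{equation}
where $C$ depends only on an upper bound for $\|k_\G\|_{\BMO}$. Note also that $|P_\G(i)|\ge1$, and that $|P_\G(x+iy)|$ increases with $|y|$. In particular, $P_\G$ has exponential type $\pi d$.

\ms\no The next lemma uses a block selection similar to the one in \cite[Theorem 2.3]{Seip}.

\begin{lemma}\label{l2}
For every $d\in(0,1)$ there is a regular set $\G\subset\L_0$ of density $d$ with $|P_\G(x+i)|\asymp1$.
\end{lemma}

\begin{proof}
Fix $d_1\in(d,1)$. By \eqref{log} there is $l_0$ such that every interval of length $l\ge l_0$ contains at least $d_1l$ points of $\L_0$. Take a large integer $p$, put $l=p/d$, and divide $\R$ into the blocks $(ml,(m+1)l]$, $m\in\Z$. We include in $\G$ exactly $p$ points of $\L_0$ from each block. Then $k_\G$ is bounded, and its integral over a block with center $c$ equals $\sum(c-t)$, where $t$ runs over the chosen points.

\ms\no The $j$-th point of $\L_0$ in a block lies within $l_0+j/d_1$ of its left end. If $p$ is large enough, then $l_0+(p+1)/(2d_1)<l/2$. So the integral is positive if we choose the $p$ leftmost points. Similarly, it is negative if we choose the $p$ rightmost points. In both cases its modulus is at most $pl/2$.

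\ms\no Moving away from the origin in both directions, we can therefore choose the signs so that $I(t)=\int_0^tk_\G$ stays bounded. The integral in \eqref{pot} then equals $\int I(t)\big((t-z)^{-2}-(t-i)^{-2}\big)dt$, which is bounded for $y=1$.
\end{proof}

\subsection{Changing zeros near infinity}

In the rest of this section we write
$$\|G\|=\sup_{x\in\R}|G(x+i)|.$$
Our main tool is the following lemma. It says that one can always pass to a denser set of zeros near infinity without increasing the norm substantially.

\begin{lemma}\label{l3}
Let $\G,\G'\subset\L$ be regular of densities $d<d'$, and suppose that $\|P_\G\|<\infty$. Put
$$\G_R=(\G\cap[-R,R])\cup(\G'\setminus[-R,R]).$$
As $R\to\infty$, we have $P_{\G_R}\to P_\G$ locally uniformly and $\limsup\|P_{\G_R}\|\le\|P_\G\|$. Moreover, $P_{\G_R}/P_{\G'}$ is a rational function whose degree tends to $-\infty$.
\end{lemma}

\ms\no Here the degree of a rational function is the degree of its numerator minus that of its denominator.

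\begin{proof}
Write $n_{\G'}(t)-n_\G(t)=\beta t+k(t)$, where $\beta=d'-d>0$. Then $|k(t)|\le C\log(2+|t|)$, and $k(t)=-\beta t$ near the origin. The degree in question is $-2\beta R+O(\log R)$. The convergence $P_{\G_R}\to P_\G$ follows from the convergence of the two products. It remains to estimate $\rho=P_{\G_R}/P_\G$ at $z=x+i$ for large $R$.

\ms\no Let $|x|\le R/2$. Then
$$\log|\rho(z)|=\beta\int_R^\infty\log\Big|1-\frac{z^2}{t^2}\Big|\,dt+\int_{|t|>R}\log\Big|1-\frac zt\Big|\,dk(t).$$
The integrand of the first integral is at most $(C-x^2)/t^2$. Integration by parts bounds the second integral by $C(1+|x|)R^{-1}\log R$. Hence
$$\log|\rho(z)|\le\frac{-\beta x^2+C(1+|x|)\log R}R\le\frac{C\log^2R}R .$$

\ms\no Now let $s=|x|/R>1/2$. Then
$$\log|\rho(z)|=\log\Big|\frac{P_{\G'}(z)}{P_\G(z)}\Big|-\beta\int_{-R}^R\log\Big|1-\frac zt\Big|\,dt-\int_{[-R,R]}\log\Big|1-\frac zt\Big|\,dk(t).$$
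The first term is $O(\log|x|)$ by \eqref{poly}. The last one is $O(\log R\,\log|x|)$ by integration by parts. The middle integral is at least
$$\int_0^R\log\Big|1-\frac{x^2}{t^2}\Big|\,dt=R\big((1+s)\log(1+s)+(1-s)\log|1-s|\big).$$
The expression in parentheses is positive and increasing for $s>0$, and it is asymptotic to $2\log s$ at infinity. So it is at least $c\log(2+s)$ for $s\ge1/2$. Since $\log|x|\le\log R+\log(2+s)$, we obtain $|\rho(z)|\le1$ when $R$ is large.
\end{proof}

\ms\no We will also use an obvious way of adding a distant zero: if $G(x+i)=O(1/|x|)$, then
\begin{equation}\label{add}
\|(1-z/t)G-G\|\to0\qquad\text{as }|t|\to\infty .
\end{equation}

\ms\no Finally, we need a way of lowering the density. Enumerate $\L_0=\{\l_n\}$ increasingly, with $\l_0<0<\l_1$. By \eqref{log}, $\l_n=n+O(\log(2+|n|))$. For an integer $q\ge2$ put
$$T_q=\{\l_{qn}:\ n\ne0\}.$$
Since $|n_{T_q}-n_{\L_0}/q|\le2$, the set $T_q$ is regular of density $1/q$, with a $\BMO$ bound independent of $q$. Thus \eqref{poly} holds with one exponent $C_0$ for $\L_0$ and for all $T_q$. In particular,
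\begin{equation}\label{thin}
|P_{T_q}(x+i)|\ge(3+|x|)^{-C_0}.
\end{equation}
Moreover, $P_{T_q}\to1$ locally uniformly as $q\to\infty$, because both $\sum_{T_q}t^{-2}$ and $\sum_{n\ge1}|\l_{qn}^{-1}+\l_{-qn}^{-1}|$ tend to zero.

\subsection{The category argument}

\begin{proof}[Proof of Theorem \ref{t4}]
Fix an integer $N>2C_0+1$. Let $\GG$ be the set of all functions $G=cP_\G$ with $\|G\|<1$, where $\G\subset\L$ differs from $\L_0$ by a finite set and the rational function $P_\G/P_{\L_0}$ has degree $-N$. The constant $c>0$ is fixed and so small that $\GG$ is non-empty. Let $\KK$ be the closure of $\GG$ with respect to locally uniform convergence.

\ms\no Every $G\in\KK$ satisfies $|G(z)|\le e^{\pi|y-1|}$ and $G(0)=c$. So $\KK$ is a compact metrizable subset of $\BB\setminus\{0\}$. By Hurwitz's theorem, the zeros of each $G\in\KK$ are simple and lie in $\L$, and for every $R$ the set $Z(G)\cap[-R,R]$ is a locally constant function of $G\in\KK$. We show that a generic element of $\KK$ satisfies the conditions of Proposition \ref{p1}.

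\ms\no {\it Step 1. Functions satisfying \eqref{div} are dense in $\KK$.} Let $G\in\GG$. We approximate $G$ in three moves, keeping the norm less than $1$, the value at the origin equal to $c$, and the zeros simple and in $\L$.

\ms\no First, if $q$ is large then $T_q\subset Z(G)$. By \eqref{poly} and \eqref{thin}, $(G/P_{T_q})(x+i)=O(|x|^{2C_0-N})$ uniformly in $q$. Hence $\|G/P_{T_q}-G\|\to0$. The zero set of $G/P_{T_q}$ is regular of density $1-1/q$.

\ms\no Second, take $d\in(1-1/q,1)$ and let $\G'$ be the set of density $d$ provided by Lemma \ref{l2}. By Lemma \ref{l3}, we can approximate $G/P_{T_q}$ by a function $rP_{\G'}$, where $r$ is rational of negative degree.

\ms\no Third, using \eqref{add} finitely many times, we add distant zeros from the infinite set $\L\setminus\G'$ until the degree of $r$ becomes zero. The resulting function $G_1$ has a regular zero set of density $d$ and satisfies $|G_1(x+i)|\asymp1$. In particular, it satisfies \eqref{div}.

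\ms\no We have to check that $G_1\in\KK$. By Lemma \ref{l3}, this time with $\L_0$ as the denser set, $G_1$ can be approximated by functions $rP_{\L_0}$ of norm less than $1$ with $\deg r\le-N$. Since $\L\setminus\L_0$ is infinite, \eqref{add} allows us to raise the degree to exactly $-N$. So $G_1$ is a limit of elements of $\GG$.

\ms\no It follows that the open sets
$$O_j=\Big\{G\in\KK:\ \int_\R\frac{|G(x)|}{1+|x|}\,dx>j\Big\}$$
are dense in $\KK$.

\ms\no {\it Step 2. Completeness up to finitely many points.} Fix an integer $m>N+C_0$ and put $W=\{i,2i,\dots,mi\}$. Let $O_j'$ be the set of those $G\in\KK$ for which there is an $R$ such that
$$|F(-i)|\le\|F\|_2/j\qquad\text{for all }F\in\PW\big(W\cup(Z(G)\cap[-R,R])\big).$$
This set is open. We claim that it contains $\GG$.

\ms\no Let $G\in\GG$ and $F\in\PW(W\cup Z(G))$. The quotient $F/G$ is entire and of exponential type. By \eqref{poly} it is $O(|z|^{N+C_0})$ for $|y|\ge1$. By the Phragm\'en--Lindel\"of principle it is a polynomial of degree less than $m$. Since it vanishes on $W$, we get $F=0$. Weak compactness of the unit ball of $\PW$ now shows that $G\in O_j'$ for every $j$.

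\ms\no {\it Step 3.} By Baire's theorem there is a function $G$ that belongs to all the sets $O_j$ and $O_j'$. It satisfies \eqref{div}, and every $F\in\PW(W\cup Z(G))$ vanishes at $-i$.

\ms\no Suppose that $0\ne F\in\PW(Z(G))$ and that $F/G$ has infinitely many zeros. Divide out the zero at $-i$, if there is one, with its multiplicity. Then move $m$ of the remaining zeros of $F/G$ to $W$. We obtain a function in $\PW(W\cup Z(G))$ that does not vanish at $-i$, which is a contradiction. By Proposition \ref{p1}, $\EE(Z(G))$ is a strong M-basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\EE(\L)$ be a Fourier frame. By (F2) we may assume that $\L$ is separated. Choose one point of $\L$ in each of the intervals $[\gamma_k,\gamma_{k+1})$ from (F3). By (F4), these points form a regular set $\L_0$ of density $1$. If $\L\setminus\L_0$ is infinite, we apply Theorem \ref{t4}.

\ms\no Otherwise $\L$ itself is regular of density $1$, and $P_\L$ grows at most polynomially on $\R$ by \eqref{poly}. Hence there is an $m$ such that deleting any $m$ points from $\L$ leaves an incomplete system. By (F1), after fewer than $m$ deletions we arrive at a Riesz basis, which is a strong M-basis.
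\end{proof}

\section{Concluding remarks and further questions}

\ms\no If one does not ask for the quantitative part of Theorem \ref{t2}, a negative answer to Belov's question can also be extracted from the counterexample in \cite{BBB}. Let $\{x_n\}$ be complete and minimal, and let $h\ne0$ be orthogonal to a mixed system $\{x_n\}_{n\in A}\cup\{x_n'\}_{n\in B}$. For every finite $B_0\subset B$, the vector $h$ lies in the closed span of $\{x_n\}_{n\notin B_0}$. In particular, $B$ is infinite. Alternately keep finitely many indices, to approximate $h$ better, and discard one unused index from $B$. This produces a subsystem of infinite defect whose closed span contains $h$. In any complete and minimal extension of this subsystem, $h$ is again orthogonal to a mixed system. The argument works in any Hilbert space, and so it applies to the systems of reproducing kernels in de Branges spaces constructed in \cite{BBB2}.

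\ms\no Theorems \ref{t1} and \ref{t2} settle the complementation problem in terms of the size of the defect. They do not describe the individual systems below the threshold that can be complemented. A necessary condition is that $\EE(\L)$ be a strong M-basis in its own closed span. By Theorem \ref{t1}, this holds automatically above the threshold. We do not know whether it is always sufficient.

\ms\no By Seip's example, the strong M-basis in Theorem \ref{t3} cannot in general be a Riesz basis. In view of the recent construction of a Schauder basis of exponentials that is not a Riesz basis \cite{Sem}, it is natural to ask which Fourier frames contain a Schauder basis, or at least a complete uniformly minimal system. Our construction gives no information on these questions.

\end{document}
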